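# Exact rates of sector selection for quantum trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist, Greggio and Pellegrini proved exponential upper bounds for the selection of a sector by a quantum trajectory. We replace these bounds by exact exponents, for every finite-dimensional instrument with finitely many outcomes and every initial state. The almost sure rate exists and takes finitely many values. Its least value is the sharp threshold for exponential deviation bounds. The mean exponents obey a max–min formula, which can differ from the usual Chernoff formula. The main tool is a one-sided large deviation principle for several arbitrary families of matrices. Two examples show that the natural stronger statements are false.

## 1. Setting and known results

Let $\mathcal H$ be a finite-dimensional Hilbert space and $\mathcal A$ a finite alphabet. An *instrument* is a family $(\Phi_a)_{a\in\mathcal A}$ of completely positive maps on $\mathcal B(\mathcal H)$ whose sum $\Phi$ is unital. For a word $w=a_1\cdots a_n$, an initial state $\rho$ and an operator $G\ge0$, put
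$$\Phi_w=\Phi_{a_1}\circ\cdots\circ\Phi_{a_n},\qquad \mu_G(w)=\operatorname{tr}(\rho\,\Phi_w(G)).$$
The outcome sequence $\omega\in\mathcal A^{\mathbb N}$ has law $\mathbb P_\rho(w)=\mu_{\rm Id}(w)$. We write $\omega_k^n=\omega_k\cdots\omega_n$ and denote the shift by $\theta$. The quantum trajectory $(\rho_n)$ is defined by
$$\operatorname{tr}(G\rho_n)=\mu_G(\omega_1^n)/\mu_{\rm Id}(\omega_1^n).$$

We use the following structure from [BGP, §§2, 4, 7]. There is a finite set $\mathcal S$ of *sectors*. Each $\gamma\in\mathcal S$ has an ergodic law $\mathbb P_\gamma$, the outcome law of an invariant state. These laws are carried by disjoint shift-invariant sets $\{\Gamma=\gamma\}$. There are operators $E_\gamma\ge0$ with $\sum_\gamma E_\gamma={\rm Id}$ and $\Phi(E_\gamma)=E_\gamma$ such that:

* **(F1)** $\frac1n\sum_{k=1}^n\mathbb P_\rho\circ\theta^{-k}\to\sum_\gamma\operatorname{tr}(\rho E_\gamma)\mathbb P_\gamma$ in total variation.
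* **(F2)** $\mathbb P_\rho(\omega_1^n=w,\ \Gamma=\gamma)=\mu_{E_\gamma}(w)$. Thus $Q_n(\gamma):=\operatorname{tr}(E_\gamma\rho_n)$ is the conditional probability of $\{\Gamma=\gamma\}$, and it tends almost surely to $1_{\{\Gamma=\gamma\}}$.
* **(F3)** ${\rm Id}=\Pi_{\mathcal T}+\sum_\gamma\Pi_\gamma$, where the terms are the orthogonal projections onto the transient subspace and the sector subspaces. They satisfy $\Pi_\gamma\le\Phi(\Pi_\gamma)\le E_\gamma$ and $\Phi^n(\Pi_{\mathcal T})\to0$.

The main theorem of [BGP] states that, almost surely,
$$\limsup_n\tfrac1n\ln Q_n(\alpha)\le-S(\Gamma|\alpha),\qquad S(\gamma|\alpha):=\lim_n\tfrac1n\mathbb E_\gamma\ln\frac{\mathbb P_\gamma(\omega_1^n)}{\operatorname{tr}\Phi_{\omega_1^n}(E_\alpha)},\tag{1}$$
with $S(\gamma|\alpha)>0$ for $\alpha\ne\gamma$. The same bound holds for the filter $\widehat Q_n$, computed from a faithful trial state $\hat\rho$. That paper also proves that, for some $\kappa<1$,
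$$W_n:=\mathbb E_\rho\sum_{\alpha\ne\beta}\sqrt{Q_n(\alpha)Q_n(\beta)}\le C\kappa^n,\tag{2}$$
extending [ABP]. To my knowledge, (1) and (2) are the best results for general instruments.

Exact exponents are known in special cases.

* The almost sure limit is known for non-demolition measurements [BB, BBB]. It is also known for block diagonal perfect instruments with no transient part, started from the maximally mixed state [BGP, §5.3].
* For classical hidden Markov models, Darwin and Kiefer [DK] proved that likelihood ratios have an almost sure exponent with finitely many possible values.
* Chernoff exponents for correlated processes are known under factorization or decoupling hypotheses [HMO, BJPP]. Rényi rates of hidden Markov models are treated under additional hypotheses in [FFLW].

## 2. Results

Throughout, $\ln0=\max\emptyset=-\infty$.

**Theorem 1 (almost sure rate).** *Let $\alpha\ne\gamma$. There is a set $\mathcal R_{\gamma,\alpha}\subset[S(\gamma|\alpha),\infty)$ with at most $\operatorname{rank}E_\alpha$ elements such that the following holds for every $\rho$ with $Q_0(\gamma)>0$.*

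1. *Almost surely on $\{\Gamma=\gamma\}$, the limit $R_\alpha=-\lim\frac1n\ln Q_n(\alpha)$ exists and lies in $\mathcal R_{\gamma,\alpha}\cup\{\infty\}$. The same holds for the filter, whose rate satisfies $\widehat R_\alpha\le R_\alpha$.*

2. *Let $r_\rho$ be the least value that $R_\alpha$ takes with positive probability on $\{\Gamma=\gamma\}$. Then*
$$r_\rho=-\lim_{s\downarrow0}\ \lim_{n\to\infty}\frac1{sn}\ln\mathbb E_\rho\big[Q_n(\gamma)^{1-s}Q_n(\alpha)^s\big],$$
*and the inner limit exists for all $s\in(0,1)$. If $\rho$ is faithful, then $r_\rho=S(\gamma|\alpha)$.*

3. *For $r<r_\rho$ there are $c,C>0$ such that*
$$\mathbb P_\rho\big(\Gamma=\gamma,\ Q_k(\alpha)\ge e^{-rk}\text{ for some }k\ge n\big)\le Ce^{-cn}.$$
*For $r>r_\rho$ this probability does not tend to zero.*

Now let $\varepsilon_n$ be one of the three selection errors
$$\text{(a) }\ |Q_n(\alpha)-1_{\{\Gamma=\alpha\}}|,\qquad\text{(b) }\ 1-Q_n(\Gamma),\qquad\text{(c) }\ 1-\operatorname{tr}(\Pi_\Gamma\rho_n).$$
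Error (c) includes the mass remaining in the transient subspace.

**Theorem 2 (mean exponents).** *For each error there are finitely many continuous convex functions $p_j:[0,1]\to\mathbb R$, independent of $\rho$, and for each $\rho$ a set $J(\rho)$ of indices, with the following properties.*

1. *For all $r\ge0$ and $0<t\le1$,*
$$\lim_n\tfrac1n\ln\mathbb E_\rho\big[\min(1,e^{nr}\varepsilon_n)^t\big]=b_t(r):=\max_{j\in J(\rho)}\ \min_{0\le s\le t}\big(p_j(s)+sr\big).$$
*In particular, $b_t(0)$ is the exact exponent of $\mathbb E_\rho\varepsilon_n^t$.*

2. *The limit $R=-\lim\frac1n\ln\varepsilon_n$ exists almost surely and takes finitely many values in $(0,\infty]$. Moreover, $b_t(r)<0$ if and only if $r<\operatorname{ess\,inf}R$.*

3. *For errors (a) and (b), all $t\ge1$ and all $0<\delta\le\frac12$,*
$$\lim_n\tfrac1n\ln\mathbb E_\rho\varepsilon_n^t=\lim_n\tfrac1n\ln\mathbb P_\rho\Big(\sup_{k\ge n}\varepsilon_k\ge\delta\Big)=b_1(0).$$

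*Finally, $\lim_nW_n^{1/n}$ exists for every $\rho$ and takes finitely many values as $\rho$ varies.*

The $p_j$ are identified in (4) and (5) below. Like $S(\gamma|\alpha)$, they are defined by limits, and no closed form is claimed.

Theorem 1(1) comes from the multiplicative ergodic theorem. The main work lies in the following result on matrices.

For $1\le i\le m$, let $V_i$ be a finite-dimensional complex normed space. Let $A_a^i\in\operatorname{End}(V_i)$, $a\in\mathcal A$, and $v_i\in V_i^*$ have norm at most $1$. Put
$$A_w^i=A^i_{a_1}\cdots A^i_{a_n},\qquad f_i(w)=\|v_iA_w^i\|.$$
Call $w\in\mathcal A^n$ *live* if all $f_i(w)>0$. In that case set $x(w)=(-\frac1n\ln f_i(w))_{i\le m}\in[0,\infty)^m$.

**Theorem 3 (one-sided large deviations).** *There are finitely many nonempty closed convex sets $K_j\subset[0,\ln|\mathcal A|]\times[0,\infty)^m$, independent of $v$, and for each $v$ a set $J(v)$ of indices, such that*
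$$\lim_n\frac1n\ln\sum_{w\in\mathcal A^n\ \rm live}e^{-nF(x(w))}=\max_{j\in J(v)}\ \sup_{(h,x)\in K_j}\big(h-F(x)\big)\tag{3}$$
*for every continuous, coordinatewise nondecreasing $F:[0,\infty)^m\to\mathbb R$ with $F(x)\to\infty$ as $|x|\to\infty$.*

No irreducibility, invertibility or positivity is assumed.

**Corollary 4.** *Let $\mathbb P,\mathbb P'$ be the outcome laws of any two instruments on $\mathcal A$ with any initial states, for instance any two finite hidden Markov models. Then the Chernoff exponent $\lim\frac1n\ln\sum_{w\in\mathcal A^n}\min(\mathbb P(w),\mathbb P'(w))$ exists.*

**Ideas borrowed.** The hull in §3.1 is a multi-factor version of the linear hull of Bell and Smertnig [BS]. Bochi and Morris [BM] used Zariski irreducibility to find connecting words that work in several invertible representations at once. Admissible chains of simple algebras come from Giambruno and Zaicev [GZ]. Cutting and regluing words, and the resulting nonconvex rates, also occur for reducible Markov chains [D].

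## 3. Proof of Theorem 3

We construct finitely many *phases*. Every live word can be cut, apart from a small fraction of its letters, into boundedly many factors governed by phases. Conversely, words of these phases can be glued together, with control in all $m$ coordinates at once.

### 3.1 Hulls

A *box* in a product $\mathcal E=\mathcal E_1\times\dots\times\mathcal E_m$ of finite-dimensional normed spaces is a product of linear subspaces. Finite unions of boxes are Zariski closed and stable under finite intersections. By Noetherianity, each nonempty $O\subset\mathcal E$ lies in a smallest such union $\overline O$. We call the finitely many maximal boxes of $\overline O$ its *components*.

**Lemma 5 (sampling).** *There are a finite set $O_0\subset O$ and $c>0$ with the following property. Let $y\in\overline O$ satisfy $\|y^i\|\le1$ for all $i$, and let $\Lambda_i$ be linear maps from $\mathcal E_i$ to normed spaces. Then some $u\in O_0$ satisfies $\|\Lambda_iu^i\|\ge c\|\Lambda_iy^i\|$ for all $i$.*

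*Proof.* Fix a component $X$. We may ignore the indices $i$ with $X_i=0$. Given unit functionals $\lambda_i\in X_i^*$, some $u\in O\cap X$ has all $\lambda_i(u^i)\ne0$. Otherwise, replacing $X$ by the boxes $X\cap\ker\lambda_i$ would give a strictly smaller cover of $O$.

By compactness of the product of unit spheres, finitely many $u$ suffice, with $|\lambda_i(u^i)|\ge c$. By homogeneity, for arbitrary functionals one of these $u$ satisfies $|\lambda_i(u^i)|\ge c\|\lambda_i|_{X_i}\|$ for all $i$. Now choose $X\ni y$, and let $\lambda_i$ be $\Lambda_i$ followed by a norming functional of $\Lambda_iy^i$. ∎

For the rest of this section, $\mathcal E=\prod_i\operatorname{End}(V_i)$ and $A_w=(A_w^i)_i$. Let $M$ be the hull of the set of all $A_w$, including the empty word.

The preimage of a box under left or right multiplication is a box. Hence $A_wM\subset M$ for all $w$, and then $MM\subset M$.

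For boxes $X,Y\subset M$, the box $X\cdot Y:=\prod_i\operatorname{span}(X_iY_i)$ also lies in $M$. Indeed, the irreducible variety $X\times Y$ is covered by the closed sets $\{(x,y):xy\in Z\}$, where $Z$ runs over the components of $M$. It therefore equals one of them.

**Lemma 6.** *There is a finite family $\mathscr B$ of boxes $\mathfrak A\subset M$, each a product of possibly non-unital algebras $\mathfrak A_i$, with the following property. For every $N$ there is $N'$ such that any sequence $g_1,\dots,g_{N'}\in M$ has $N$ adjacent nonempty intervals whose products all lie in one $\mathfrak A\in\mathscr B$.*

*Proof.* For a component $X$ of $M$, put
$$X^{(0)}=X,\qquad X^{(j+1)}=X^{(j)}\cap\big(X^{(j)}\cdot X^{(j)}\big).$$
This sequence is constant from $j=\Delta:=\dim\mathcal E$ on. Thus $Y=X^{(\Delta)}$ satisfies $Y\subset Y\cdot Y$. The powers of $Y$ increase, so they stabilize at an algebra $\mathfrak A_X$ with $Y\subset\mathfrak A_X\subset M$. Let $\mathscr B=\{\mathfrak A_X\}$.

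Colour each pair $0\le p<q\le N'$ by a component containing $g_{p+1}\cdots g_q$. For large $N'$, Ramsey's theorem gives $p_0<\dots<p_{N2^\Delta}$ all of whose pairs have one colour $X$. By induction on $j$, the product over $(p_a,p_b]$ lies in $X^{(j)}$ whenever $b-a\ge2^j$: split the interval in two. The case $j=\Delta$ gives the lemma. ∎

### 3.2 Phases

By Wedderburn's principal theorem, each $\mathfrak A_i$ is the vector space direct sum of its radical, which is a nilpotent ideal, and a subalgebra that is a direct sum of full matrix algebras. Fix such decompositions.

A *phase* $\mathfrak p$ is a choice of $\mathfrak A_{\mathfrak p}\in\mathscr B$ together with one full matrix summand for each $i$. There are finitely many phases. Let $e_{\mathfrak p}^i$ be the unit of the chosen summand. Let $\pi_{\mathfrak p}^i$ be the projection onto that summand; it is an algebra homomorphism. For $g\in\mathfrak A_{\mathfrak p}$ put
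$$|g|_{\mathfrak p,i}=\operatorname{dist}(g^i,\ker\pi_{\mathfrak p}^i).$$
This is comparable to $\|\pi_{\mathfrak p}^i(g^i)\|$. Define
$$\phi_i^{\mathfrak p}(w)=|A_w|_{\mathfrak p,i}\ \text{ if }A_w\in\mathfrak A_{\mathfrak p},\qquad\phi_i^{\mathfrak p}(w)=0\ \text{ otherwise}.$$
Then $0\le\phi_i^{\mathfrak p}\le1$.

A sequence $(\mathfrak p_1,\dots,\mathfrak p_k)$ is *admissible* if, for some $z_0,\dots,z_k\in M$, all $m$ coordinates of
$$v\,z_0\,e_{\mathfrak p_1}z_1\cdots e_{\mathfrak p_k}z_k$$
are nonzero. Admissibility is the only part of the construction that depends on $v$.

### 3.3 Cutting

We use the finite unions theorem [GRS, §3.4]: for all $m,D$ there is $N$ such that every $m$-colouring of the nonempty subsets of $\{1,\dots,N\}$ admits $D$ disjoint nonempty sets all of whose nonempty unions have the same colour.

Choose $D\ge1$ so that all our radicals have zero $D$-th power, and fix the corresponding $N$.

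**Lemma 7.** *There is $c>0$ with the following property. Let $g_1,\dots,g_N\in\mathfrak A\in\mathscr B$, and let $\Lambda_i$ be linear maps into normed spaces with $\Lambda_i(g_1^i\cdots g_N^i)\ne0$ for all $i$. Then there are a nonempty set $I$ and phases $\mathfrak p_j$ of $\mathfrak A$, $j\in I$, such that replacing $g_j$ by $\pi_{\mathfrak p_j}(g_j)$ for all $j\in I$ multiplies each $\|\Lambda_i(g_1^i\cdots g_N^i)\|$ by at least $c$.*

*Proof.* Let $\nu_j$ be the radical part of $g_j$, and put
$$\tau_i(I)=\Lambda_i\Big(\prod_{j=1}^N\big(g_j^i-1_I(j)\nu_j^i\big)\Big).$$
This is a polynomial of degree less than $D$ in the indicator vector $1_I$. Its $D$-th differences vanish, so for disjoint $I_1,\dots,I_D$,
$$\sum_{T\subset\{1,\dots,D\}}(-1)^{|T|}\,\tau_i\Big(\bigcup_{t\in T}I_t\Big)=0.$$

Suppose that every nonempty $I$ has an index $i$ with $\|\tau_i(I)\|<2^{-D}\|\tau_i(\emptyset)\|$. Colour $I$ by such an index. The finite unions theorem then contradicts the displayed identity. Hence some nonempty $I$ satisfies $\|\tau_i(I)\|\ge2^{-D}\|\tau_i(\emptyset)\|$ for all $i$.

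For $j\in I$, expand $g_j^i-\nu_j^i$ into its simple components. In each coordinate, keep the largest of the boundedly many resulting terms of $\tau_i(I)$. These choices define the phases $\mathfrak p_j$. ∎

**Lemma 8 (cutting).** *For each $\epsilon\in(0,1)$ there is $C$ such that every live word $w$ of length $n\ge C$ has a factorization $w=u_0w_1u_1\cdots w_ku_k$ and an admissible sequence $(\mathfrak p_1,\dots,\mathfrak p_k)$ with*
$$k\le C,\qquad\sum_l|u_l|\le\epsilon n,\qquad f_i(w)\le C\prod_l\phi_i^{\mathfrak p_l}(w_l)\quad\text{for all }i.$$

*Proof.* To a factorization with *marked factors* $w_l$ and *gaps* $u_l$, attach the value
$$T=vA_{u_0}\pi_{\mathfrak p_1}(A_{w_1})A_{u_1}\cdots\pi_{\mathfrak p_k}(A_{w_k})A_{u_k}.$$
Start with $k=0$, so that $\|T^i\|=f_i(w)$. Take $N'$ from Lemma 6.

In one *round*, treat in turn each existing gap of length $\ell\ge N'$. Cut it into $N'$ pieces, each of length at least $\ell/(2N')$. Lemma 6 gives $N$ adjacent factors, each a union of pieces, whose matrices lie in one algebra. Apply Lemma 7, with $\Lambda_i$ given by the rest of the expression for $T^i$, and mark the factors indexed by $I$. Each $\|T^i\|$ is multiplied by at least $c$. The gap is replaced by at most $N+1$ gaps, of total length at most $(1-\frac1{2N'})\ell$.

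After $q$ rounds there are at most $(N+1)^q$ gaps, and Lemma 7 has been used at most $(N+1)^q$ times. Counting long and short gaps separately, their total length is at most
$$\big(1-\tfrac1{2N'}\big)^qn+N'(N+1)^q.$$
For a suitable $q=q(\epsilon)$ and all large $n$, this is at most $\epsilon n$. At that point
$$0<f_i(w)\le C_1\|T^i\|\le C_2\prod_l\phi_i^{\mathfrak p_l}(w_l).$$
Finally, $\pi_{\mathfrak p_l}(A_{w_l})$ lies in $M$ and equals $e_{\mathfrak p_l}\pi_{\mathfrak p_l}(A_{w_l})$. Since all $T^i\ne0$, the sequence is admissible. ∎

### 3.4 Gluing

**Lemma 9 (gluing).** *Let $(\mathfrak p_1,\dots,\mathfrak p_k)$ be admissible. There are a finite set $U$ of words and $c>0$ with the following property. For any $q\ge1$, words $w_1,\dots,w_q$ and indices $1\le l(1)\le\dots\le l(q)\le k$, there are $u_0,\dots,u_q\in U$ such that*
$$f_i(u_0w_1u_1\cdots w_qu_q)\ge c^q\prod_{j=1}^q\phi_i^{\mathfrak p_{l(j)}}(w_j)\quad\text{for all }i.$$

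*Proof.* We may assume $A_{w_j}\in\mathfrak A_{\mathfrak p_{l(j)}}$ for all $j$, since otherwise the right side is zero.

*Step 1: within a phase.* If $b,b'$ are nonzero elements of a full matrix algebra, then $byb'\ne0$ for some $y$ in it. By compactness, for $g,g'\in\mathfrak A_{\mathfrak p}$ there is $y\in\mathfrak A_{\mathfrak p}$ with
$$\|y^i\|\le1,\qquad|gyg'|_{\mathfrak p,i}\ge c\,|g|_{\mathfrak p,i}\,|g'|_{\mathfrak p,i}\quad\text{for all }i.$$
Here the coordinates of $y$ can be chosen independently, because $\mathfrak A_{\mathfrak p}$ is a box. Use such connectors to join the $A_{w_j}$ with $l(j)=l$ into one element $g_l\in\mathfrak A_{\mathfrak p_l}$. If there is no such $j$, put $g_l=e_{\mathfrak p_l}$.

*Step 2: between phases.* Let $z_0,\dots,z_k$ witness admissibility, and fix $i$. On the algebra $\mathfrak T=\bigotimes_l(\mathfrak A_{\mathfrak p_l})_i$ define the linear map
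$$\Lambda(a_1\otimes\dots\otimes a_k)=v_iz_0^ia_1z_1^i\cdots a_kz_k^i.$$
Put $e=\bigotimes_le_{\mathfrak p_l}^i$ and $\pi=\bigotimes_l\pi_{\mathfrak p_l}^i$. Consider the seminorm
$$\mathcal N(a)=\max_{y,y'}\|\Lambda(yay')\|,$$
where $y,y'$ run over elementary tensors whose factors have norm at most $1$. Its null space $\mathfrak I$ is a two-sided ideal. Since $\Lambda(e)\ne0$, we have $e\notin\mathfrak I$.

We claim that $\mathfrak I\subset\ker\pi$. The algebra $\pi(\mathfrak T)$ is simple with unit $e$, so otherwise some $a\in\mathfrak I$ has $\pi(a)=e$. Then $eae-e\in e\mathfrak Te\cap\ker\pi$. This space is spanned by elementary tensors with at least one radical factor, so it is nilpotent. Hence $eae$ is invertible in $e\mathfrak Te$. This gives $e\in\mathfrak I$, a contradiction.

In finite dimension, the claim implies $\|\pi(a)\|\le C\mathcal N(a)$. Apply this to $a=\bigotimes_lg_l^i$ in each coordinate separately. We obtain $y_l,y_l'\in\mathfrak A_{\mathfrak p_l}$, with coordinates of norm at most $1$, such that
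$$\big\|(v\,z_0\,y_1g_1y_1'\,z_1\cdots y_kg_ky_k'\,z_k)^i\big\|\ge c\prod_l|g_l|_{\mathfrak p_l,i}\quad\text{for all }i.$$

*Step 3: actual words.* The last product has the form $v\zeta_0A_{w_1}\zeta_1\cdots A_{w_q}\zeta_q$, where the $\zeta_j\in M$ are uniformly bounded. Its $i$-th coordinate is linear in each $\zeta_j^i$. By Lemma 5, we can replace the $\zeta_j$ one at a time by matrices $A_{u_j}$, with $u_j$ in a fixed finite set. Each replacement costs a constant factor. ∎

### 3.5 Counting

A *packet* consists of a phase $\mathfrak p$, a length $\ell\ge1$, a nonempty set $W\subset\mathcal A^\ell$ and a vector $x\in[0,\infty)^m$, such that
$$\phi_i^{\mathfrak p}(w)\ge e^{-\ell x_i}\quad\text{for all }w\in W\text{ and all }i.$$
Its *point* is $(\ell^{-1}\ln|W|,x)$.

For a set $\Sigma$ of phases, let $K_{\Sigma,L}$ be the closed convex hull of the points of packets with $\mathfrak p\in\Sigma$ and $\ell\ge L$. Put $K_\Sigma=\bigcap_LK_{\Sigma,L}$. The sets $K_j$ of the theorem are the nonempty $K_\Sigma$. The index set $J(v)$ consists of those for which $\Sigma$ is the set of terms of an admissible sequence.

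The superlevel sets of $h-F(x)$ in $[0,\ln|\mathcal A|]\times[0,\infty)^m$ are compact. Hence $\sup_{K_{\Sigma,L}}(h-F)$ decreases to $\sup_{K_\Sigma}(h-F)$ as $L\to\infty$, even when $K_\Sigma$ is empty.

**Upper bound in (3).** Words with $\max_ix_i(w)>\xi$ contribute an exponent that tends to $-\infty$ as $\xi\to\infty$. So fix $\xi$ and consider only the remaining live words. Fix also $L$ and a small $\epsilon$.

Apply Lemma 8, and discard marked factors shorter than $L$. This is allowed because $\phi_i^{\mathfrak p}\le1$. For large $n$, the retained factors have total length $n'\ge(1-2\epsilon)n$. The integers $a_{l,i}=\lceil-\ln\phi_i^{\mathfrak p_l}(w_l)\rceil\ge0$ satisfy
$$\sum_la_{l,i}\le nx_i(w)+C'.$$
Define the *type* of $w$ to consist of its admissible sequence, the positions of its marked factors, and these integers. There are polynomially many types.

Fix a type, with set of phases $\Sigma$. For each retained $l$, let $W_l$ be the set of words of length $|w_l|$ on which $\phi_i^{\mathfrak p_l}\ge e^{-a_{l,i}}$ for all $i$. Then
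$$(h,x)=\frac1{n'}\Big(\sum_l\ln|W_l|,\ \Big(\sum_la_{l,i}\Big)_i\Big)\in K_{\Sigma,L}.$$
At most $|\mathcal A|^{2\epsilon n}e^{nh}$ words have this type. Each of them satisfies $x_i\le(x_i(w)+C'/n)/(1-2\epsilon)$. By monotonicity and local uniform continuity, $F(x(w))\ge F(x)-\eta$, where $\eta\to0$ uniformly as $n\to\infty$ and then $\epsilon\to0$. Sum over the types, take these limits, and let $L\to\infty$. This gives the upper bound.

**Lower bound in (3).** Fix an admissible sequence with set of terms $\Sigma$. Let $(h,x)$ be a finite convex combination, with weights $t_b$, of points of packets with phases in $\Sigma$ and lengths $\ell_b\ge L$. Below, $O(1)$ may depend on these packets. The constant $C$ depends neither on them nor on $L$.

Reserve $\lceil t_bn/\ell_b\rceil$ slots for packet $b$. Order the slots by the first occurrence of their phase in the admissible sequence. There are $q\le n/L+O(1)$ slots, with total length between $n$ and $n+O(1)$. They can be filled with words from their packets in at least $e^{nh}$ ways.

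Glue each filling by Lemma 9 and keep the first $n$ letters. Truncation does not decrease $f_i$, because $\|A_a^i\|\le1$. The resulting word $w$ is therefore live, and
$$x_i(w)\le x_i+C/L+o(1).$$
The filling is determined by $w$, the $q+1$ connectors and the discarded suffix, whose length is at most $Cq+O(1)$. We therefore obtain at least $e^{n(h-C/L)-O(1)}$ distinct words. So the lower limit in (3) is at least
$$h-C/L-F\big(x+(C/L)(1,\dots,1)\big).$$
By continuity this holds for all $(h,x)\in K_{\Sigma,L}$, hence for all $(h,x)\in K_\Sigma$. Letting $L\to\infty$ proves Theorem 3. ∎

### 3.6 The convex functions

For $s\in(0,\infty)^m$,
$$\sup_{K_\Sigma}(h-s\cdot x)=\max_{\mathfrak p\in\Sigma}\ \limsup_{\ell\to\infty}\frac1\ell\ln\sum_{w\in\mathcal A^\ell}\prod_i\phi_i^{\mathfrak p}(w)^{s_i}.\tag{4}$$
For "$\le$", note that a packet contributes at least $e^{\ell(h-s\cdot x)}$ to the sum. For "$\ge$", discard the words with some $\phi_i^{\mathfrak p}<e^{-\xi\ell}$, sort the others into polynomially many packets according to the integers $\lceil-\ln\phi_i^{\mathfrak p}\rceil$, and let $\xi\to\infty$.

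When $m=2$, define
$$p_j(s)=\sup_{K_j}\big(h-(1-s)x_1-sx_2\big),\qquad0\le s\le1.\tag{5}$$
This function is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. With sums over live words of length $n$, Theorem 3 gives
$$\lim_n\tfrac1n\ln\sum f_1^{1-s}f_2^s=\max_{j\in J(v)}p_j(s)\qquad(0<s<1),\tag{6}$$
$$\lim_n\tfrac1n\ln\sum f_1\min(1,e^{nr}f_2/f_1)^t=\max_{j\in J(v)}\min_{0\le s\le t}\big(p_j(s)+sr\big)\qquad(0<t\le1).\tag{7}$$
For (7), take $F(x)=\max_{0\le s\le t}\big((1-s)x_1+s(x_2-r)\big)$. Then exchange $\sup_{K_j}$ and $\min_s$ by Sion's minimax theorem [Si]. It applies because the function is continuous and affine in each variable, both sets are convex, and $[0,t]$ is compact.

## 4. Application to quantum trajectories

Call $G$ *excessive* if $0\le G\le{\rm Id}$ and $\Phi(G)\le G$. Following the deformation in [BGP, §6], give
$$V_G=\{G^{1/2}YG^{1/2}:Y\in\mathcal B(\operatorname{supp}G)\}$$
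the norm $\|Y\|$. Since $\Phi_a(G)\le G$, the map $\Phi_a$ preserves $V_G$. In the variable $Y$ it is completely positive and subunital, so it is a contraction.

Let $v=\operatorname{tr}(\rho\,\cdot)$. A positive functional attains its norm at the identity, so
$$\|v\Phi_w\|_{V_G^*}=\mu_G(w).$$
Thus (6) and (7) apply to any pair of functions $\mu_G$. Taking $G={\rm Id}$ for two instruments, with $t=1$ and $r=0$, proves Corollary 4.

**Proposition 10.** *For each excessive $G$ and each sector $\gamma$, there is a set $\mathcal R$ of at most $\operatorname{rank}G$ real numbers with the following property. For every $\rho$, the limit $R_G=-\lim\frac1n\ln\operatorname{tr}(G\rho_n)$ exists and lies in $\mathcal R\cup\{\infty\}$, almost surely on $\{\Gamma=\gamma\}$.*

*Proof.* The multiplicative ergodic theorem [R, Theorem 1.6] applies to bounded, possibly singular matrices over an ergodic system. It says that, outside one null set, every vector has an exact exponential growth rate, which lies in a deterministic finite subset of $[-\infty,\infty)$.

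Apply it under $\mathbb P_\gamma$ on $V_G^*$. On a Borel set $\Omega'\subset\{\Gamma=\gamma\}$ of full $\mathbb P_\gamma$-measure, the limit
$$\chi(\omega,\sigma)=\lim_n\tfrac1n\ln\operatorname{tr}\big(\sigma\Phi_{\omega_1^n}(G)\big)$$
exists for every $\sigma\ge0$.

The value of $\chi$ at a sum is the maximum of its values at the summands. The sets $\{\psi\in\mathcal H:\chi(\omega,\psi\psi^*)\le\lambda\}$, $\lambda\ge-\infty$, are nested subspaces containing $\ker G$. Hence the set $Z(\omega)$ of finite values of $\chi(\omega,\cdot)$ has at most $\operatorname{rank}G$ elements.

Since $\chi(\omega,\sigma)=\chi(\theta\omega,\Phi_{\omega_1}^*\sigma)$, we have $Z(\omega)\subset Z(\theta\omega)$ almost surely. The events $\{\lambda\in Z(\omega)\}$ are projections of Borel sets, so they are measurable for the completed measure. By ergodicity, we may shrink $\Omega'$ so that $Z(\omega)=Z$ is constant on it.

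We now pass to $\mathbb P_\rho$, which need not be dominated by a stationary law. The event
$$\{\Gamma=\gamma,\ \theta^k\omega\notin\Omega'\text{ for all }k\}$$
is contained in $\theta^{-k}(\{\Gamma=\gamma\}\setminus\Omega')$ for every $k$. By (F1) it is $\mathbb P_\rho$-null. So, almost surely on $\{\Gamma=\gamma\}$, some $\theta^k\omega$ lies in $\Omega'$, and then
$$\tfrac1n\ln\mu_G(\omega_1^n)\to\chi\big(\theta^k\omega,(\Phi_{\omega_1^k})^*\rho\big)\in Z\cup\{-\infty\}.$$

It remains to show that
$$\tfrac1n\ln\mathbb P_\rho(\omega_1^n)\to-h_\gamma\quad\text{a.s. on }\{\Gamma=\gamma\},\tag{8}$$
where $h_\gamma$ is the entropy rate of $\mathbb P_\gamma$. This is a case of the theorem of Gray and Kieffer [GK], and we include a short proof.

For any probability $\mathbb P$ and finite measure $\nu$, Markov's inequality and Borel–Cantelli give $\nu(\omega_1^n)\le n^2\mathbb P(\omega_1^n)$ eventually, $\mathbb P$-almost surely. Using also the Shannon–McMillan–Breiman theorem, we may assume that on $\Omega'$,
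$$\tfrac1n\ln\mathbb P_\gamma(\omega_1^n)\to-h_\gamma\quad\text{and}\quad\operatorname{tr}\Phi_{\omega_1^n}({\rm Id})\le n^2\mathbb P_\gamma(\omega_1^n)\ \text{ eventually}.$$
Then, $\mathbb P_\rho$-almost surely on $\{\theta^k\omega\in\Omega'\}$, for all large $n$,
$$n^{-2}|\mathcal A|^{-k}\mathbb P_\gamma(\omega_{k+1}^n)\le\mathbb P_\rho(\omega_1^n)\le\operatorname{tr}\Phi_{\omega_{k+1}^n}({\rm Id})\le n^2\mathbb P_\gamma(\omega_{k+1}^n).$$
This proves (8). Take $\mathcal R=\{-\lambda-h_\gamma:\lambda\in Z\}$. ∎

For $B\subset\mathcal S$, write $E_B=\sum_{\gamma\in B}E_\gamma$.

**Proposition 11.** *Let $E=E_B$ with $\operatorname{tr}(\rho E)>0$, and let $G$ be excessive. Let $r_*$ be the essential infimum of $R_G$ on $\{\Gamma\in B\}$. For $0<s<1$ put*
$$Z_n(s)=\sum_{w\in\mathcal A^n}\mu_E(w)^{1-s}\mu_G(w)^s,\qquad p(s)=\lim_n\tfrac1n\ln Z_n(s).$$
*Then $-p(s)/s$ increases to $r_*$ as $s\downarrow0$.*

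*Proof.* The limit $p(s)$ exists by (6). Let $\nu$ be the restriction of $\mathbb P_\rho$ to $\{\Gamma\in B\}$, and let $L_n=\mu_G(\omega_1^n)/\mu_E(\omega_1^n)$. By (F2), $Z_n(s)=\int L_n^s\,d\nu$, and $-\frac1n\ln L_n\to R_G$ $\nu$-almost everywhere.

Jensen's inequality gives the monotonicity. Hölder's inequality gives $p\le0$. For $r>r_*$ we have $\liminf\nu(L_n\ge e^{-nr})>0$, so $-p(s)/s\le r_*$. This settles the case $r_*=0$.

Now let $0\le r<r'<r_*$. By dominated convergence,
$$\beta_n:=\sum_{w\in\mathcal A^n}\min\big(\mu_E(w),e^{nr'}\mu_G(w)\big)\to0.$$
We make this uniform over all pasts. For a live word $z$, put $\mu_E(w|z)=\mu_E(zw)/\mu_E(z)$, and similarly for $G$.

Apply Lemma 5 to the orbit $O=\{(v\Phi_z,v\Phi_z)\}_z\subset V_E^*\times V_G^*$. Its hull contains the coordinatewise normalization of each live orbit point. We obtain $c>0$ and a finite set $U$ of words such that, for all live $z$ and all $w$, some $u\in U$ satisfies
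$$\mu_E(uw)\ge c\,\mu_E(w|z),\qquad\mu_G(uw)\ge c\,\mu_G(w|z).$$
Consequently, uniformly in $z$,
$$\sum_{w\in\mathcal A^\ell}\min\big(\mu_E(w|z),e^{\ell r'}\mu_G(w|z)\big)\le\eta_\ell:=c^{-1}\sum_{u\in U}\beta_{\ell+|u|}\to0.$$

Under the probability $\mu_E(\cdot|z)$ on $\mathcal A^\ell$, the ratio $Y=\mu_G(w|z)/\mu_E(w|z)$ has mean at most $1$. It exceeds $e^{-\ell r'}$ with probability at most $\eta_\ell$. By Hölder's inequality, for large $\ell$ and all live $z$,
$$\mathbb E\,Y^{1/\ell}\le e^{-r'}+\eta_\ell^{1-1/\ell}\le e^{-r}.$$
Hence $Z_{n+\ell}(1/\ell)\le e^{-r}Z_n(1/\ell)$ for all $n$. Therefore $-\ell\,p(1/\ell)\ge r$. ∎

### Proof of Theorem 1

Apply Proposition 10 with $G=E_\alpha$. On $\Omega'$, the largest value of $\chi(\omega,\cdot)$ is the constant $\lambda^+=\chi(\omega,{\rm Id})$. The quantity $\operatorname{tr}\Phi_w(G)$ is comparable to the norm of $\Phi_w$ on $V_G$. Kingman's theorem therefore gives
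$$\lambda^+=\lim_n\tfrac1n\mathbb E_\gamma\ln\operatorname{tr}\Phi_{\omega_1^n}(E_\alpha),$$
so $-\lambda^+-h_\gamma=S(\gamma|\alpha)$. This proves part 1 for $Q_n$.

For the filter, $\rho\le C\hat\rho$. Thus statements that hold $\mathbb P_{\hat\rho}$-almost surely also hold $\mathbb P_\rho$-almost surely. The numerator of $Q_n(\alpha)$ is at most $C$ times that of $\widehat Q_n(\alpha)$, and both denominators satisfy (8). Hence $\widehat R_\alpha\le R_\alpha$.

The formula in part 2 is Proposition 11 with $B=\{\gamma\}$. If $\rho$ is faithful, then $\mathbb P_\gamma\le C\mathbb P_\rho$, so $\mathbb P_\rho(\Omega')>0$. On $\Omega'$ we then have $\chi(\omega,\rho)=\lambda^+$. Thus $r_\rho=S(\gamma|\alpha)$.

For part 3, let $r<r_\rho$ and choose $s$ with $p(s)+sr<0$. Since $Q_k(\alpha)\le L_k$, Markov's inequality bounds the probability by $\sum_{k\ge n}e^{ksr}Z_k(s)\le Ce^{-cn}$. For $r>r_\rho$, the event contains $\{\Gamma=\gamma,\ R_\alpha=r_\rho\}$, which has positive probability. ∎

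### Proof of Theorem 2

Each error corresponds to a partition of $\mathcal S$ into classes $B$, with $\varepsilon_n=\operatorname{tr}(G_B\rho_n)$ on $\{\Gamma\in B\}$:

* for (a), the classes are $\{\alpha\}$ and its complement, and $G_B={\rm Id}-E_B$;
* for (b), the classes are singletons, and $G_B={\rm Id}-E_B$;
* for (c), the classes are singletons, and $G_{\{\gamma\}}={\rm Id}-\Pi_\gamma$.

In all cases $G_B$ is excessive and $E_B+G_B\ge{\rm Id}$; for (c) this is (F3). Hence $\mu_{E_B}\le\mu_{\rm Id}\le\mu_{E_B}+\mu_{G_B}$. With $L_n=\mu_{G_B}/\mu_{E_B}$, we get
$$\tfrac12\min(1,L_n)\le\varepsilon_n\le L_n\quad\text{on }\{\Gamma\in B\}.$$

*Part 1.* By (F2), the expectation is within a factor $2$ of
$$\sum_B\sum_{w\in\mathcal A^n}\mu_{E_B}(w)\min\big(1,e^{nr}\mu_{G_B}(w)/\mu_{E_B}(w)\big)^t.$$
Apply (7) to each class, and take the union of the resulting families $p_j$.

*Part 2.* Proposition 10 shows that $R$ exists and takes finitely many values. By (F3),
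$$\varepsilon_n\le\operatorname{tr}(\Pi_{\mathcal T}\rho_n)+\sum_{\beta\ne\Gamma}Q_n(\beta).$$
In finite dimension the convergence $\Phi^n(\Pi_{\mathcal T})\to0$ is exponential. So the first term decays exponentially almost surely, by Borel–Cantelli. The sum does so by (1). Thus $R>0$.

For $0<s\le t$ we have $\min(1,e^{nr}L_n)^t\le e^{nsr}L_n^s$. Proposition 11 then gives $b_t(r)<0$ for $r<\operatorname{ess\,inf}R$. For $r>\operatorname{ess\,inf}R$, the expectation has a positive lower limit, so $b_t(r)=0$. The endpoint follows from the continuity of $b_t$.

*Part 3.* Put $q_B=\operatorname{tr}(E_B\rho_n)$. Every class other than a chosen maximizer has $q_B\le\frac12$. Therefore
$$\mathbb E_\rho\varepsilon_n=\mathbb E_\rho\Big[1-\sum_Bq_B^2\Big]\le2\,\mathbb E_\rho\big[1-\max_Bq_B\big]\le2\,\mathbb P_\rho\big(\varepsilon_n\ge\tfrac12\big).$$
So both quantities in part 3 are at least a constant times $\mathbb E_\rho\varepsilon_n$.

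Conversely, $\varepsilon_n^t\le\varepsilon_n$. Conditionally on $\Gamma\in B$, the ratio $L_k$ is a supermartingale. So is $\varepsilon_k=L_k/(1+L_k)$, which is a concave increasing function of it. The maximal inequality gives $\mathbb P_\rho(\sup_{k\ge n}\varepsilon_k\ge\delta)\le\delta^{-1}\mathbb E_\rho\varepsilon_n$.

Finally, $W_n=\sum_{\alpha\ne\beta}\sum_w\sqrt{\mu_{E_\alpha}(w)\mu_{E_\beta}(w)}$. The last assertion follows from (6) with $s=\frac12$. ∎

## 5. Sharpness

In both examples $\Phi_a(X)=K_a^*XK_a$, with Kraus operators $K_a$.

### The bound (1) can be strict, the rate can be random, and max and min do not commute

Take $\mathcal A=\mathbb Z_4$ and $\mathcal H=\mathbb C^{\mathbb Z_4}$. Let $(q_0,q_1,q_2,q_3)=(1,2,4,8)/15$ and
$$K_a=\sum_{j\in\mathbb Z_4}\sqrt{q_{a-j}}\,|j+2\rangle\langle j|.$$
Then $\mathbb P_\rho=\sum_j\rho_{jj}\nu_j$, where under $\nu_j$ the variables $\omega_n-j-2(n-1)$ are i.i.d. with law $q$. There are two sectors, even and odd. Their effects are the parity projections, of rank $2$.

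By the law of large numbers under $\nu_j$, the likelihood ratio $\nu_{j-1}/\nu_j$ decays at rate $\frac{17}{15}\ln2$, and $\nu_{j+1}/\nu_j$ decays at rate $\frac{11}{15}\ln2$. Hence $S({\rm even}|{\rm odd})=\frac{11}{15}\ln2$. Conditionally on $\Gamma={\rm even}$:

* If $\rho$ is the uniform mixture of $|0\rangle,|3\rangle$, then $R_{\rm odd}=\frac{17}{15}\ln2$ almost surely. So (1) is strict, and the trajectory is strictly faster than its filter.
* If $\rho$ is the uniform mixture of $|0\rangle,|2\rangle,|3\rangle$, then each of the two rates has probability $\frac12$. So the rate is not a function of $\Gamma$, and the bound $\operatorname{rank}E_\alpha$ is attained.

Now take $\rho={\rm Id}/4$. We have
$$\sum_{w\in\mathcal A^n}\nu_j(w)^{1-s}\nu_{j-1}(w)^s=e^{n\psi(s)},\qquad\psi(s)=\ln\frac{7\cdot2^s+8^{1-s}}{15}.$$
The mean of error (b) is comparable to $\max_j\sum_w\min(\nu_j(w),\nu_{j-1}(w))$. By Chernoff's theorem for i.i.d. variables, its exponent is $\min\psi$.

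The Rényi exponent (6) between the two sectors is $\max(\psi(s),\psi(1-s))$. The usual Chernoff formula minimizes this and gives $\psi(\frac12)$. That value is strictly larger than $\min\psi$, because $\psi$ is strictly convex with minimizer $\frac14\log_2\frac{24}7\ne\frac12$. So the order of max and min in Theorem 2 matters.

### A full large deviation principle can fail

Let $\mathcal H$ have orthonormal basis $e_1,e_2,f,g$. Let $U_\vartheta$ act as the rotation by $\vartheta$ on $\operatorname{span}(e_1,e_2)$ and as zero on its complement. On the alphabet $\{a,b,c,d\}$, put
$$K_a=\tfrac{\sqrt3}2U_\vartheta+\tfrac1{\sqrt2}|f\rangle\langle f|,\qquad K_b=\tfrac12|g\rangle\langle e_2|+\tfrac1{\sqrt2}|f\rangle\langle f|,$$
$$K_c=\tfrac12|g\rangle\langle e_1|,\qquad K_d=|g\rangle\langle g|.$$
Take $\rho=\frac12(|e_1\rangle\langle e_1|+|f\rangle\langle f|)$ and $\varepsilon_n=1-Q_n(\Gamma)$.

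There are two sectors, with effects $E_f=|f\rangle\langle f|$ and $E_g={\rm Id}-E_f$. The error vanishes unless $\omega_1^n$ is $a^n$ or $a^{n-1}b$. On both words $\mu_{E_f}=2^{-n-1}$, while
$$\mu_{E_g}(a^n)=\tfrac12\big(\tfrac34\big)^n,\qquad\mu_{E_g}(a^{n-1}b)=\tfrac18\big(\tfrac34\big)^{n-1}\sin^2((n-1)\vartheta).$$

Fix $0<\zeta<\ln\frac32$. The set $\{\vartheta:e^{-\zeta k}<\sin^2(k\vartheta)<2e^{-\zeta k}\}$ is open, nonempty and $\pi/k$-periodic. By Baire's theorem, some $\vartheta\notin\pi\mathbb Q$ lies in infinitely many of these sets. Fix such a $\vartheta$, and let $\ln\frac32-\zeta<r<\ln\frac32$.

* For the infinitely many large $n$ with $\sin^2((n-1)\vartheta)\ge\frac12$, only $\Gamma=f$ contributes, and $\mathbb P_\rho(\varepsilon_n\ge e^{-nr})=2^{-n}$.
* For the infinitely many large $n$ with $\sin^2((n-1)\vartheta)\asymp e^{-\zeta n}$, the word $a^{n-1}b$ with $\Gamma=g$ also contributes. The probability is then at least a constant times $(\frac34e^{-\zeta})^n$, and $\frac34e^{-\zeta}>\frac12$.

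Hence $\frac1n\ln\mathbb P_\rho(\varepsilon_n\ge e^{-nr})$ fails to converge for a whole interval of $r$. A large deviation principle for $-\frac1n\ln\varepsilon_n$ would force convergence for all but countably many $r$, so none holds. In particular, the cutoff $\min(1,e^{nr}\varepsilon_n)$ in Theorem 2 cannot in general be replaced by an indicator.

## References

[ABP] N. H. Amini, M. Bompais, C. Pellegrini, *Exponential selection and feedback stabilization of invariant subspaces of quantum trajectories*, arXiv:2310.04599.

[BB] M. Bauer, D. Bernard, *Convergence of repeated quantum nondemolition measurements and wave-function collapse*, Phys. Rev. A 84 (2011), 044103.

[BBB] M. Bauer, T. Benoist, D. Bernard, *Repeated quantum non-demolition measurements: convergence and continuous time limit*, Ann. Henri Poincaré 14 (2013), 639–679.

[BGP] T. Benoist, L. Greggio, C. Pellegrini, *Exponentially fast selection of sectors for quantum trajectories beyond non-demolition measurements*, arXiv:2407.18864.

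[BJPP] T. Benoist, V. Jakšić, Y. Pautrat, C.-A. Pillet, *On entropy production of repeated quantum measurements I. General theory*, arXiv:1607.00162.

[BM] J. Bochi, I. D. Morris, *Equilibrium states of generalised singular value potentials and applications to affine iterated function systems*, Geom. Funct. Anal. 28 (2018).

[BS] J. P. Bell, D. Smertnig, *Computing the linear hull: Deciding Deterministic? and Unambiguous? for weighted automata over fields*, arXiv:2209.02260.

[D] L. Daures, *Large deviations for non-irreducible Markov chains on Euclidean spaces*, arXiv:2604.21663.

[DK] O. Darwin, S. Kiefer, *On the sequential probability ratio test in hidden Markov models*, arXiv:2207.14088.

[FFLW] C.-D. Fuh, S.-C. Fuh, Y.-C. Liu, C.-J. Wang, *Rényi divergence in general hidden Markov models*, arXiv:2106.01645.

[GK] R. M. Gray, J. C. Kieffer, *Asymptotically mean stationary measures*, Ann. Probab. 8 (1980).

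[GRS] R. L. Graham, B. L. Rothschild, J. H. Spencer, *Ramsey Theory*, 2nd ed., Wiley, 1990.

[GZ] A. Giambruno, M. Zaicev, *On codimension growth of finitely generated associative algebras*, Adv. Math. 140 (1998).

[HMO] F. Hiai, M. Mosonyi, T. Ogawa, *Error exponents in hypothesis testing for correlated states on a spin chain*, arXiv:0707.2020.

[R] D. Ruelle, *Ergodic theory of differentiable dynamical systems*, Publ. Math. IHÉS 50 (1979).

[Si] M. Sion, *On general minimax theorems*, Pacific J. Math. 8 (1958).
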